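\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FT}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Disc}{\operatorname{Disc}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ord}{\operatorname{ord}}
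\newcommand{\vol}{\operatorname{vol}}

\title[Ternary quadratic forms and symmetric matrices]{The zeta functions of pairs of ternary quadratic forms count rings of symmetric matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11E12, 11M41, 11R16, 11S90}
\keywords{quartic ring, cubic resolvent, symmetric matrix, prehomogeneous vector space.}

\begin{document}
\maketitle

\section{Introduction}
A ternary quadratic form $\phi(v)=\sum_{i\leq j}\phi_{ij}v_iv_j$ has the invariant
\[ P(\phi)=4\phi_{11}\phi_{22}\phi_{33}+\phi_{12}\phi_{13}\phi_{23}
-\phi_{11}\phi_{23}^2-\phi_{22}\phi_{13}^2-\phi_{33}\phi_{12}^2, \]
which is four times the determinant of its Gram matrix.
A pair $x=(x_1,x_2)$ of such forms gives a pencil $x_u=u_1x_1-u_2x_2$,
a binary cubic form $F_x(u)=P(x_u)$ and a discriminant $\Disc(x)=\Disc(F_x)$.
The group $\Gamma=\SL_3(\Z)\times\GL_2(\Z)$ acts on the lattice $L$ of pairs with integer coefficients.
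Let $V_1$, $V_2$, $V_3$ be the sets of real pairs of nonzero discriminant
with $4$, $2$, $0$ common zeros in $\PP^2(\R)$.
The Sato--Shintani zeta functions of $L$ are
\[ \xi_i(L,s)=\sum_{n\neq 0}\frac{a_i(n)}{|n|^s},\qquad
a_i(n)=\sum_{\substack{x\in\Gamma\backslash(L\cap V_i)\\ \Disc(x)=n}}\frac{1}{|\Gamma_x|}, \]
where $\Gamma_x$ is the stabilizer of $x$.
The dual lattice $\hat{L}$ consists of the pairs with integral Gram matrices,
and $\xi_i(\hat{L},s)$ is defined in the same way with $2^{-8}\Disc(x)$ in place of $\Disc(x)$.
By Bhargava's theorem \cite{BH}, the integral form of a theorem of Wright and Yukie \cite{WY},
$a_i(n)$ is the weighted number of quartic rings of discriminant $n$ and given signature
equipped with a cubic resolvent ring.

We recall what is known about identities for these series.
For Shintani's zeta functions of binary cubic forms \cite{SH},
Ohno \cite{OH} discovered numerically, and Nakagawa \cite{N98} proved,
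that a lattice and its dual give essentially the same Dirichlet series.
Nakagawa \cite{N17}, after discussions with Ohno, proposed a quartic analogue: the three combinations
\begin{equation}\label{eq:THREE}
\xi_1-\xi_3,\qquad 3\xi_1+\xi_3,\qquad \xi_2
\end{equation}
are multiplied by $-2$, $2$, $2$ when $L$ is replaced by $\hat{L}$.
He proved the corresponding identities when the resolvent is an order of square free index in a cubic field.
O'Dorney \cite{OD2} proved the whole conjecture, with computer assistance at the prime $2$.

That theorem singles out the series \eqref{eq:THREE}, but it does not say what they count.
We show that each of them is $\zeta(8s-2)$ times a series that counts commutative rings of self-adjoint matrices.

Put $S_0=1_3$ and $S_1=\diag[1,-1,-1]$.
These represent the two classes of unimodular lattices of rank three and determinant one. Put
\begin{align*}
\mathcal{J}_i&=\{T\in M_3(\Z)\mid S_iT\text{ is symmetric}\},\\
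O_i&=\{g\in\SL_3(\Z)\mid {}^t\!gS_ig=S_i\}.
\end{align*}
The group $O_i$ acts on $\mathcal{J}_i$ by conjugation, and $|O_0|=24$.
A \emph{cubic subring} of $\mathcal{J}_i$ is a unital subring of $M_3(\Z)$
that lies in $\mathcal{J}_i$ and has rank three and nonzero discriminant.
It is automatically commutative. We define
\[ Z_0(s)=\frac{1}{24}\sum_{R\subset\mathcal{J}_0}\frac{1}{\Disc(R)^{s}},\qquad
Z_\pm(s)=\sum_{\substack{R\subset\mathcal{J}_1\bmod O_1\\ \pm\Disc(R)>0}}
\frac{1}{|O_{1,R}|\,|\Disc(R)|^{s}}, \]
where $R$ runs over cubic subrings and $O_{1,R}$ is the stabilizer of the set $R$.

\begin{mainthm}\label{thm:ZETA}
We have
\begin{align*}
\xi_1(L,s)-\xi_3(L,s)&=\zeta(8s-2)\,Z_0(s),\\
3\xi_1(L,s)+\xi_3(L,s)&=\zeta(8s-2)\,Z_+(s),\\
2\xi_2(L,s)&=\zeta(8s-2)\,Z_-(s).
\end{align*}
\end{mainthm}

In particular, if $n>0$ is not divisible by the eighth power of a prime,
then exactly $24(a_1(n)-a_3(n))$ cubic rings of discriminant $n$ consist of symmetric integer matrices of degree three.
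No equivalence relation enters this count.
It is thus a formula of the same kind as Gauss's expression
of the number of representations by three squares in terms of class numbers.

The identities hold for one resolvent at a time.
Let $f$ be an integral binary cubic form of nonzero discriminant, and let $R(f)$ be its cubic ring \cite{DF}.
Let $h_i(f)$ be the number of $\SL_3(\Z)$-orbits of $x\in L\cap V_i$ with $F_x=f$.
Let $r_i(f)$ be the number of $O_i$-orbits of unital embeddings $R(f)\to M_3(\Z)$ with image in $\mathcal{J}_i$.
In both counts an orbit is weighted by the reciprocal of the order of its stabilizer.

\begin{mainthm}\label{thm:CLASS}
If $\Disc(f)>0$, then
\[ h_1(f)-h_3(f)=\sum_{m^2\mid f}m^2\,r_0(f/m^2),\qquad
3h_1(f)+h_3(f)=\sum_{m^2\mid f}m^2\,r_1(f/m^2). \]
If $\Disc(f)<0$, then
\[ 2h_2(f)=\sum_{m^2\mid f}m^2\,r_1(f/m^2). \]
Here $m$ runs over the positive integers such that $f/m^2$ is integral.
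\end{mainthm}

The difficult step in this subject has been the enumeration of the orders of a quartic algebra over $\Q_p$,
which is carried out case by case in \cite{N96}, \cite{N17} and \cite{OD2}.
We prove a single formula for the number of orders with a given resolvent.
It holds for every prime and every type of ramification.
Let $x$ be a pair over $\Q_p$ such that $f=F_x$ is integral and has nonzero discriminant.
Let $g_j$ be the number of lattices of volume $p^{-j}$ in $\Q_p^3$ on which $x_1$ and $x_2$ take integral values,
and let $\rho$ be the number of common zeros of $x_1$ and $x_2$ in $\PP^2(\Q_p)$.
Put $\eps(\phi)=1$ if the form $\phi$ is isotropic and $\eps(\phi)=-1$ otherwise, and put
\begin{equation}\label{eq:W}
W=\int_{\PP^1(\Q_p)}\eps(x_u)\,p^{\lfloor(\ord f(u))/2\rfloor}\,du .
\end{equation}
Points of $\PP^1(\Q_p)$ are represented by primitive vectors,
and $du$ is the $\GL_2(\Z_p)$-invariant measure of total mass $1+1/p$.

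\begin{mainthm}\label{thm:LOCAL}
We have
\[ (p-1)(g_0-p^2g_{-1})=pW-1-\rho, \]
unless $p=2$ and $W=1/4$, in which case $g_0=g_{-1}=0$.
\end{mainthm}

The number $g_{-1}$ vanishes unless $p^2\mid f$, and then it is the number $g_0$ of a pair with cubic form $f/p^2$.
So the theorem determines $g_0$.

The closest earlier result is in \cite[\S1.2]{OD2},
where the first identity of Theorem \ref{thm:CLASS} is proved for monic $f$, in the language of binary quartic forms.
The case of primitive $f$ can also be derived from the local reflection theorem of \cite{OD2},
because the inverse different of $R(f)$ is then locally principal.
For imprimitive $f$ it is not even invertible, and these forms are responsible for the factor $\zeta(8s-2)$.
The objects counted by $r_i(f)$ are square roots of the inverse different.
Swaminathan \cite{SW} parametrized them for primitive forms,
by pairs subject to congruence conditions that depend on the leading coefficient.
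Leslie and Pollack \cite{LP} showed that for monic $f$ the numbers $24r_0(f)$ are, up to sign,
Fourier coefficients of a modular form of weight $1/2$ on $G_2$,
and they pointed out the analogy with Gauss's theorem.
Our passage from local to global identities is the method of Poisson summation
on Galois cohomology introduced by O'Dorney \cite{OD1}.
The proofs of the three theorems use neither the results of \cite{OD2} nor a computer.
We treat only the base ring $\Z$.

The paper is organized as follows.
Section 2 describes the rational orbits and introduces a finite Fourier transform.
We prove Theorem \ref{thm:LOCAL} in Section 3.
In Section 4 we count self-dual modules over a $p$-adic cubic ring,
and in Section 5 we show that the Fourier transform carries the first count to the second.
Section 6 contains the proof of Theorems \ref{thm:ZETA} and \ref{thm:CLASS} and some consequences.

\section{Cubic rings and trace forms}
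Let $K$ be $\Q$, $\Q_p$ or $\R$, and let
$f(u)=au_1^3+bu_1^2u_2+cu_1u_2^2+du_2^3$ be a form over $K$ of discriminant $\Delta\neq0$.
Let $k$ be the \'etale $K$-algebra with basis $1,\omega,\theta$ and multiplication
\begin{equation}\label{eq:TABLE}
\omega^2=-ac+b\omega-a\theta,\qquad \theta^2=-bd+d\omega-c\theta,\qquad \omega\theta=-ad .
\end{equation}
If $f$ is integral, then $R=R(f)=[1,\omega,\theta]$,
where brackets denote the span over $\Z$ or $\Z_p$.
A change of basis of $R/[1]$ replaces $f$ by an equivalent form.

For $\lambda\in k$ put $\phi_\lambda(v)=\Tr(\lambda v^2)$.
Let $\eta_0,\eta_1,\eta_2$ be the basis dual to $1,\omega,\theta$ under the trace.
The elements of trace zero are the elements $\lambda_u=u_1\eta_2-u_2\eta_1$.
By \eqref{eq:TABLE}, the Gram matrix of $\phi_{\lambda_u}$ is
\begin{equation}\label{eq:GRAM}
\begin{pmatrix}
0&-u_2&u_1\\ -u_2&-au_1-bu_2&0\\ u_1&0&-cu_1-du_2
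\end{pmatrix}.
\end{equation}
Taking determinants gives $\Delta N(\lambda_u)=f(u)$, where $N$ is the norm.

We put
\[ H=H_K=k^\times/K^\times k^{\times2},\qquad \kappa=\kappa_K=|\mu_2(k)|/2\in\{1,2,4\}. \]
Since the degree is odd, each class in $H$ contains an element $\alpha$ such that $N(\alpha)$ is a square,
and an element $\lambda$ such that $\Delta N(\lambda)$ is a square.
Both are unique modulo $k^{\times2}$.
\emph{When $\alpha$ or $\lambda$ denotes an element of $H$, it is represented in this way.}
Thus $\phi_\lambda$ has square determinant.
Let $x^\alpha$ be the pair of quadratic forms on $k$ given by $x^\alpha_u=\phi_{\alpha\lambda_u}$.

\begin{lem}\label{lem:ORBITS}
A pair $x$ over $K$ with $F_x=f$ is isomorphic to $x^\alpha$ for a unique $\alpha\in H$, and every $\alpha$ occurs.
The automorphism group of $x^\alpha$ is $\mu_2(k)$.
The number $\rho(\alpha)$ of its $K$-rational common zeros is $\kappa$ if $\alpha=1$, and $0$ otherwise.
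\end{lem}
\begin{proof}
Take independent $u,u'$ with $f(u)\neq0$.
The operator $x_u^{-1}x_{u'}$ is self-adjoint for $x_u$,
and it has the same separable characteristic polynomial as $\lambda_{u'}/\lambda_u$.
It therefore makes $K^3$ a free $k$-module of rank one on which $k$ acts by self-adjoint operators.
Hence $x\cong x^\alpha$ for some $\alpha\in k^\times$.
The cubic form of $x^\alpha$ in the basis $1,\omega,\theta$ is $4N(\alpha)f$,
so it can be made equal to $f$ exactly when $N(\alpha)$ is a square.
An isomorphism between two of these pairs is $k$-linear, which gives the uniqueness and the automorphisms.
Finally, $v\neq0$ is a common zero if and only if $\alpha v^2\in K^\times$.
For $\alpha=1$ this means $v\in K^\times\mu_2(k)$.
\end{proof}

For the rest of the section $K$ is $\Q_p$ or $\R$.
We write $\eps(\lambda)=\eps(\phi_\lambda)$; this is a function on $H$.
Let $\langle\alpha,\lambda\rangle$ be the product of the Hilbert symbols of the factors of $k$.
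For this pairing $k^\times/k^{\times2}$ is the orthogonal sum of $K^\times/K^{\times2}$ and the classes of square norm.
So it induces a nondegenerate pairing on $H$.

We use the following properties of the Weil index $\gamma$ attached to an additive character of $K$ \cite{WE}.
It is a character of the Witt group.
It takes opposite values on the two classes of ternary forms of given determinant $D$, so that
\begin{equation}\label{eq:WEIL}
\gamma(\phi)=\eps(\phi)\gamma(-Dz^2)
\end{equation}
for such a form $\phi$. Finally,
$\gamma(\phi_{\alpha\lambda})\gamma(\phi_1)=\langle\alpha,\lambda\rangle\gamma(\phi_\alpha)\gamma(\phi_\lambda)$.
Since $N(\alpha)$ is a square, the last two formulas give
\begin{equation}\label{eq:QUAD}
\eps(\alpha\lambda)\eps(\lambda)=\eps(\alpha)\eps(1)\langle\alpha,\lambda\rangle .
\end{equation}

For a function $\Phi$ on $H$ we define
\begin{equation}\label{eq:FT}
\FT\Phi(\lambda)=\frac{1}{\kappa}\sum_{\alpha\in H}\eps(\alpha\lambda)\eps(\lambda)\Phi(\alpha).
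\end{equation}
By \eqref{eq:QUAD} this is the Fourier transform of $\eps(1)\eps\Phi$.
In particular $\FT$ is injective, and
\begin{equation}\label{eq:SHIFT}
\FT\bigl(\langle\,\cdot\,,\beta\rangle\Phi\bigr)(\lambda)=\FT\Phi(\beta\lambda),\qquad
\FT\bigl(\eps(\,\cdot\,\beta)\bigr)=\frac{|H|}{\kappa}\,\eps(\beta)\,\delta_\beta ,
\end{equation}
where $\delta_\beta$ is the characteristic function of $\beta\in H$.

\begin{lem}\label{lem:CONST}
Let $K=\Q_p$, and let $|\cdot|$ be the $p$-adic absolute value.
Then $H$ has order $\kappa^2/|2|^2$, and
\[ \FT\rho=1,\qquad \FT1=\eps/|2| . \]
\end{lem}
\begin{proof}
The groups $k^\times/k^{\times2}$ and $K^\times/K^{\times2}$ have orders $4\kappa^2/|2|^3$ and $4/|2|$.
This gives the order of $H$, and $\FT\rho=1$ is immediate.
It remains to show $\sum_{\beta\in H}\eps(\beta)=\kappa/|2|$.

Put $\vartheta=\lambda_{u'}/\lambda_u$ as in the previous proof, and let $A$ be the elliptic curve $y^2=N(t-\vartheta)$.
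The descent map $(t,y)\mapsto t-\vartheta$ embeds $A(K)/2A(K)$ into $H$ \cite[\S15]{CA}.
Its image $H'$ has order $\kappa/|2|$,
because $A(K)$ has $\kappa$ points of order dividing two and a subgroup of finite index isomorphic to $\Z_p$.
The element $(t-\vartheta)\lambda_u$ has trace zero, so $\eps(\alpha\lambda_u)=1$ for $\alpha\in H'$.
Now \eqref{eq:QUAD} gives
\[ \eps(\alpha\beta\lambda_u)=\langle\alpha,\beta\rangle\,\eps(\beta\lambda_u)\qquad(\alpha\in H',\ \beta\in H). \]
Hence $H'$ is isotropic, and by its order it is its own annihilator.
The sum of $\eps$ over a coset of $H'$ therefore vanishes, except for the coset $\lambda_uH'$, where it is $\kappa/|2|$.
\end{proof}

\section{Quartic rings over $\Z_p$}
In Sections 3--5 we take $K=\Q_p$ and assume that $f$ is integral.

Fix $\alpha\in H$ and write $x=x^\alpha$.
We regard the values and the coefficients of $x$ as linear forms in $u$,
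and put $x(v,w)=x(v+w)-x(v)-x(w)$.
A lattice $J\subset k$ is \emph{integral} if $x$ takes integral values on it.
The cubic form $F_J$ of $x$ in a basis of $J$ is a unit multiple of $p^{2j}f$ for some $j\in\Z$,
which we call the \emph{level} of $J$.
We normalize the Haar measure so that lattices of level $j$ have volume $p^{-j}$.
The levels of integral lattices are bounded below.
The number $g_j$ of integral lattices of level $j$ is finite,
since $x$ has finitely many automorphisms
and the integral pairs with a given nondegenerate cubic form make up a compact set on which $\SL_3(\Z_p)$ has open orbits.
We put
\[ G_f(\alpha)=g_0,\qquad W(\alpha)=\vol\{v\in k\mid x(v)\text{ is integral}\}. \]
The form $f/p^2$ has the same algebra $k$, with basis $1,\omega/p^2,\theta/p^2$, and $g_{-1}=G_{f/p^2}(\alpha)$.
Here and below a count attached to a non-integral form is zero.

\subsection{M\"obius inversion}
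For an $\F_p$-vector space $U$ of dimension $r$ put $\mu(U)=(-1)^rp^{r(r-1)/2}$.
For an integral lattice $J$ put
\[ m(J)=\sum_{\substack{J\subset J'\subset p^{-1}J\\ J'\text{ integral}}}\mu(J'/J), \]
and let $m_j$ be the sum of $m(J)$ over the integral lattices of level $j$.
M\"obius inversion gives, for every lattice $J_0$,
\begin{equation}\label{eq:MOBIUS}
\sum_{J\supset J_0,\ J\text{ integral}}m(J)=
\begin{cases}1&\text{if $J_0$ is integral,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}
The numbers of sublattices of index $p^j$ in $\Z_p^3$ have generating function $1/((1-t)(1-pt)(1-p^2t))$.
Summing \eqref{eq:MOBIUS} over $J_0$, we therefore get
\begin{equation}\label{eq:GM}
(p-1)(g_0-p^2g_{-1})=\sum_{j\leq1}m_j\,(p^{1-j}-1).
\end{equation}
The term $j=1$ is zero and has been added for later use.
We shall evaluate the right hand side by determining all $J$ of level at least two with $m(J)\neq0$.

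\subsection{Lattices of level at least two}
For a pair $\bar{x}$ of quadratic forms over $\F_p$, call a vector $v$ \emph{singular}
if $\bar{x}(v)=0$ and $\bar{x}(v,\cdot)=0$. The singular vectors form a subspace.

\begin{lem}\label{lem:MODP}
Let $\bar{x}$ be a pair over $\F_p$ with no nonzero singular vector.
\begin{itemize}
\item[(i)] If $\bar{x}$ is binary and $\disc(\bar{x}_u)=0$ identically, then $p=2$ and
$\bar{x}=l_1v_1^2+l_2v_2^2$ with independent linear forms $l_1,l_2$ in $u$.
We call such a pair \emph{inseparable}.
\item[(ii)] If $\bar{x}$ is ternary and $F_{\bar{x}}=0$, then in suitable coordinates
$\bar{x}=v_1(l_2v_2+l_3v_3)$ with independent $l_2,l_3$.
We call such a pair \emph{split}.
\end{itemize}
\end{lem}
\begin{proof}
(i) For odd $p$, unique factorization shows that the three coefficients of $\bar{x}$ are proportional,
and then there is a singular vector.
For $p=2$ the middle coefficient vanishes, and a linear relation between the other two gives a singular vector.

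(ii) The space of singular vectors is Galois stable,
and so are the line and the isolated point that make up the zero locus of a split pair.
Hence we may work over the algebraic closure.
If $\bar{x}_1$ and $\bar{x}_2$ are squares of linear forms, there is a singular vector.
So we may assume that the pencil is spanned by $v_1v_2$ and a form $\phi$.
The identity $P(v_1v_2+t\phi)=0$ gives
\[ \phi_{33}=0,\qquad \phi_{13}\phi_{23}=0,\qquad \phi_{11}\phi_{23}^2+\phi_{22}\phi_{13}^2=0. \]
As $(0,0,1)$ is not singular, we may assume $\phi_{13}\neq0$.
Then $\phi_{23}=\phi_{22}=0$, and the pair is split.
\end{proof}

\begin{lem}\label{lem:TYPES}
Let $J$ be an integral lattice with $p^4\mid F_J$. Then $m(J)=0$ except in the following cases.
\begin{itemize}
\item[(I)] The reduction of $x$ on $J/pJ$ is split. Then $m(J)=1$.
\item[(II)] The pair $x/p$ is integral on $J$ and its reduction is split. Then $m(J)=-1$.
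\item[(III)] We have $p=2$, and in a basis of $J$
\[ x=2(l_1v_1^2+2l_3v_1v_2+l_2v_2^2)+4v_3(w_1v_1+w_2v_2)+lv_3^2, \]
where all the linear forms are integral, $l\not\equiv0$, and $l_1,l_2$ are independent modulo $2$.
Then $m(J)=1$ and $F_J/16\equiv l\,(l_1l_2+l_3^2)\pmod 2$.
\end{itemize}
\end{lem}
\begin{proof}
Let $S\subset J/pJ$ be the space of singular vectors of the reduction of $x$.
The formula $x(v+pw)=x(v)+p\,x(v,w)+p^2x(w)$ shows that $x/p$ induces a pair $x'$ of quadratic forms on $S$.
It also shows that
\[ m(J)=\sum_{U\subset S,\ x'|_U=0}\mu(U). \]
Suppose that $x'$ has a nonzero singular vector $v_0$, and group the terms according to $U+\F_pv_0$.
If this space has dimension $r$, its group consists of the space itself and $p^{r-1}$ hyperplanes, and contributes zero.
So $m(J)=0$. We assume from now on that $x'$ has no such vector.

If $\dim S=0$, then Lemma \ref{lem:MODP} gives (I).
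If $\dim S=3$, then the cubic form of $x/p$ is $F_J/p^3\equiv0$, so $x'$ is split.
Its zero locus contains $p+2$ points and one line. Hence $m(J)=1-(p+2)+p=-1$, which is (II).

In the other two cases we use the identity
\[ P\bigl(M(v_1,v_2)+v_3(w_1v_1+w_2v_2)+lv_3^2\bigr)=-l\disc(M)-M(w_2,-w_1). \]
If $M=l_1v_1^2+2l_3v_1v_2+l_2v_2^2$ has inseparable reduction,
then $\disc(M)/4\equiv l_1l_2+l_3^2$ has distinct roots modulo $2$.
Moreover $M(w_2,-w_1)$ is then even only if $w_1$ and $w_2$ are even, because $l_1l_2$ is not a square modulo $2$.

If $\dim S=1$, we can write $x=M+pv_3(w_1v_1+w_2v_2)+plv_3^2$.
Here $l\not\equiv0$ by the assumption on $x'$, and the reduction of $M$ has no nonzero singular vector. We have
\[ F_J=-pl\disc(M)-p^2M(w_2,-w_1). \]
Hence $p\mid\disc(M)$, so $p=2$ and $M$ has inseparable reduction.
Since $8\mid F_J$, the $w_i$ are even. But then $F_J/8$ is odd, a contradiction.

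If $\dim S=2$, we can write $x=pM+pv_3(w_1v_1+w_2v_2)+lv_3^2$ with $l\not\equiv0$,
and $x'$ is the reduction of $M$. We have
\[ F_J=-p^2l\disc(M)-p^3M(w_2,-w_1). \]
Again $p=2$ and $x'$ is inseparable. Since $16\mid F_J$, the $w_i$ are even.
This is (III), and $m(J)=1$ because $x'$ has no nontrivial zero.
\end{proof}

For $\alpha=1$ and $j\geq0$ put
\[ C_j=[p^{-j}/2,\ p^j\omega,\ p^j\theta], \]
and for $j\geq2$ put
\[ D_j=C_{j-2}\cap C_{j-1}=[p^{2-j}/2,\ p^{j-1}\omega,\ p^{j-1}\theta]. \]
These lattices are integral of level $j$ by \eqref{eq:GRAM}.

\begin{lem}\label{lem:EXCEPTIONAL}
Let $j\geq2$. If $\alpha\neq1$, there is no lattice of type {\rm(I)} or {\rm(II)}.
If $\alpha=1$, those of level $j$ are the $\kappa$ lattices $\beta C_j$ and the $\kappa$ lattices $\beta D_j$ respectively,
where $\beta\in\mu_2(k)/\{\pm1\}$.

If $J$ is of type {\rm(III)} and level $j\geq 2$, then $j=2$, the form $f$ is primitive,
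and $J$ is the set of all $v$ with $x(v)$ integral.
\end{lem}
\begin{proof}
By \eqref{eq:GRAM}, $C_j$ is of type (I) and $D_j$ is of type (II).
Let $J$ be of type (I). The isolated zero of the reduction is simple,
so it lifts to a primitive zero $e\in J$ of $x$, unique up to a unit.
Thus $\alpha=1$. After multiplying $J$ by a unique $\beta\in\mu_2(k)/\{\pm1\}$, we may take $e=p^{-i}/2$.
The map $x(e,\cdot)$ sends $J$ onto the module of integral linear forms.
Hence $J=[e,\,p^i\omega+se,\,p^i\theta+te]$ with $s,t\in\Q_p$, and $i$ is the level $j$.
As $x(p^j\omega+se)\equiv-su_2$ and $x(p^j\theta+te)\equiv tu_1$ modulo integral forms,
we get $s,t\in\Z_p$ and $J=C_j$.
The same argument for $x/p$ treats type (II).

In type (III), $F_J/16$ is primitive, so $j=2$ and $f$ is primitive.
For primitive $v\in J$ the value $x(v)$ is not divisible by $4$:
it is odd if $v_3$ is odd, and congruent to $2(l_1v_1^2+l_2v_2^2)$ modulo $4$ otherwise.
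This proves the last assertion.
\end{proof}

In particular there is at most one lattice of type (III) and level at least two.
We denote the number of such lattices by $\chi(\alpha)\in\{0,1\}$.

\begin{prop}\label{prop:G}
As functions on $H$,
\[ (p-1)(G_f-p^2G_{f/p^2})=pW-1-\rho+\tfrac12\chi . \]
\end{prop}
\begin{proof}
First apply \eqref{eq:MOBIUS} to a small integral lattice $J_0$ that lies in every integral lattice of level at most two.
If $\alpha=1$, then for each $\beta$ the $j\geq0$ with $J_0\subset\beta C_j$ form an interval $0\leq j\leq t$ with $t\geq2$.
Among the $j\geq2$ there are then $t-1$ with $J_0\subset\beta C_j$ and $t$ with $J_0\subset\beta D_j$.
By Lemmas \ref{lem:TYPES} and \ref{lem:EXCEPTIONAL} we obtain, for every $\alpha$,
\[ \sum_{j\leq1}m_j=1+\rho-\chi . \]

Next let $v\in k$ with $x(v)\neq0$. It lies in only finitely many $J$ with $m(J)\neq0$.
Applying \eqref{eq:MOBIUS} to $\Z_pv+p^nR$ with $n$ large, we find that
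$\sum_{J\ni v}m(J)$ is $1$ if $x(v)$ is integral and $0$ otherwise.
We integrate over $v$. The series converges absolutely, and the lattices of types (I) and (II) of each level cancel. Hence
\[ \sum_{j\leq1}m_jp^{-j}=W-\tfrac14\chi . \]
Substitute both formulas in \eqref{eq:GM}, and recall that $\chi=0$ for odd $p$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:LOCAL}}
We show that $W(\alpha)$ is the integral \eqref{eq:W}.
Let $\psi$ be an additive character of $\Q_p$ with kernel $\Z_p$. For a lattice $J$,
\[ \vol\{v\in J\mid x(v)\text{ is integral}\}=\int_{\Z_p^2}\int_J\psi(x_u(v))\,dv\,du_1du_2 . \]
The bilinear form $x_u(v,w)$ has determinant of absolute value $|2f(u)|$.
As $J$ increases to $k$, the inner integral tends to $\gamma(x_u)|2f(u)|^{-1/2}$ \cite{WE}.
The square of its absolute value is at most $\vol(J)\vol(J^\#)=|2f(u)|^{-1}$,
where $J^\#$ is the dual lattice for this bilinear form.
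Since $|f|^{-1/2}$ is integrable on $\Z_p^2$, we may pass to the limit.

Write a point of $\Z_p^2$ as $tu$ with $t\in\Z_p$ and $u\in\PP^1(\Q_p)$. The measure becomes $|t|\,dt\,du$.
By \eqref{eq:WEIL},
\[ W(\alpha)=\int_{\PP^1(\Q_p)}\eps(x_u)\int_{\Z_p}\gamma(-tf(u)z^2)\,|2tf(u)|^{-1/2}\,dt\,du . \]
The same argument in one variable identifies the inner integral with
\[ \vol\{z\in\Q_p\mid f(u)z^2\in\Z_p\}=p^{\lfloor(\ord f(u))/2\rfloor}. \]
So $W(\alpha)$ is given by \eqref{eq:W}.

If $\chi=1$, then $W=1/4$ and $g_0=g_{-1}=0$ by Lemma \ref{lem:EXCEPTIONAL}.
Conversely, if $p=2$ and $W=1/4$, then $\chi=1$,
because the left hand side in Proposition \ref{prop:G} is an integer.
The theorem now follows from that proposition.
\qed

\section{Self-dual lattices}
For $\lambda\in H$ let $E_f(\lambda)$ be the number of lattices $\Lambda\subset k$
that are $R$-modules and are self-dual for the bilinear form $\Tr(\lambda vw)$.
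It is finite: $\Lambda$ has bounded index in the ideal that it generates over the maximal order,
and self-duality leaves finitely many possibilities for that ideal.

In this section the Haar measure $dv$ on $k$ gives volume one
to the lattices on which the Gram determinant of $\phi_\lambda$ is a unit.
The cone $\phi_\lambda(v)=0$ carries the measure $|dv/d\phi_\lambda|$.
Let $\nu(\lambda)$ be the measure of its subset
\begin{align*}
\mathcal{C}&=\{v\in k\mid \phi_\lambda(v)=0,\ \Tr(\lambda rv^2)\in\Z_p\text{ for all }r\in R\}\\
&=\{v\in k\mid \lambda v^2=\lambda_u\text{ for some }u\in\Z_p^2\}.
\end{align*}
If $\eps(\lambda)=-1$, then $\nu(\lambda)=0$.
The zero divisors of $k$ have measure zero in the cone.

\begin{lem}\label{lem:NU}
$\FT W=\nu$.
\end{lem}
\begin{proof}
Let $U$ be the set of $u\in\PP^1(\Q_p)$ such that $\lambda_u$ is invertible and has class $\lambda$ in $H$.
Since $\eps(\lambda_u)=1$, formulas \eqref{eq:W} and \eqref{eq:SHIFT} give
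\[ \FT W(\lambda)=\frac{\kappa}{|2|^2}\int_Up^{\lfloor(\ord f(u))/2\rfloor}\,du . \]
The map $v\mapsto y=\lambda v^2$ is $2\kappa$ to one on $k^\times$,
and its Jacobian has absolute value $|2|^3|N(\lambda)N(y)|^{1/2}$.
The lattice $R$ has volume $|\Delta N(\lambda)|^{1/2}$,
and the volume of $[\eta_0,\eta_1,\eta_2]$ is $|\Delta|^{-1}$ times as large.
Writing $y=y_0\eta_0+\lambda_u$, so that $y_0=\phi_\lambda(v)$, we get
$dv=|2|^{-3}|\Delta N(y)|^{-1/2}dy_0\,du_1du_2$.
Now $t\lambda_u\in\lambda k^{\times2}$ if and only if $u\in U$ and $t\in f(u)\Q_p^{\times2}$. Hence
\[ \nu(\lambda)=\frac{2\kappa}{|2|^3}\int_U\int_{\Z_p\cap f(u)\Q_p^{\times2}}|tf(u)|^{-1/2}\,dt\,du . \]
The two to one substitution $t=f(u)z^2$ shows that the inner integral is
$\frac12|2|\,p^{\lfloor(\ord f(u))/2\rfloor}$.
\end{proof}

\subsection{The isotropic case}
If $\eps(\lambda)=1$, there are coordinates on $k$ in which $\phi_\lambda=2XZ-Y^2$.
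We parametrize the cone by $(X,Y,Z)=X(1,t,t^2/2)$. Its measure is then $|2|^{-1}dX\,dt$.
The integrals $I(r)=\int_{\Q_p}\min(1,p^{-r}|t|^{-2})\,dt$ have the values
\begin{equation}\label{eq:I}
I(0)=\frac{p+1}{p},\qquad I(1)=\frac{2}{p},\qquad I(2)=\frac{p+1}{p^2}.
\end{equation}

\begin{lem}\label{lem:TREE}
Suppose that $\eps(\lambda)=1$ and that every invertible $v\in\mathcal{C}$ lies in a self-dual $R$-module. Then
\[ p\,\nu(\lambda)=(p-1)E_f(\lambda)+1+1/|2| . \]
\end{lem}
\begin{proof}
Let $\Lambda_j$ be the lattice $X\in p^j\Z_p$, $Y\in\Z_p$, $Z\in p^{-j}\Z_p$.
Every self-dual lattice is isometric to $\Lambda_0$.
Indeed, take a primitive isotropic vector $e$, a vector $e'$ whose product with $e$ is $1$,
and a generator $e''$ of the orthogonal complement of $[e,e']$.
The value $\phi_\lambda(e'')$ is a unit.
Adding $e''$ to $e'$ if necessary we get $\phi_\lambda(e')\in2\Z_p$,
and subtracting a multiple of $e$ makes $e'$ isotropic.
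The determinant then fixes the orthogonal complement of the new $[e,e']$.

We identify $(X,Y,Z)$ with the matrix $\left(\begin{smallmatrix}Y&X\\-2Z&-Y\end{smallmatrix}\right)$.
Then $\phi_\lambda$ is the determinant, and its orthogonal group is $\{\pm1\}\times\PGL_2(\Q_p)$.
The lattice $\Lambda_0$ is the trace zero part of a maximal order if $p$ is odd,
and of the intersection of two adjacent maximal orders if $p=2$.
So the self-dual lattices correspond to the vertices of the tree of $\PGL_2(\Q_p)$ \cite[Chapter II]{SE} if $p$ is odd,
and to its edges if $p=2$.
Any two of them can be moved to $\Lambda_0$ and $\Lambda_n$,
and the path between them is then $\Lambda_0,\Lambda_1,\dots,\Lambda_n$.
Comparing coordinates, we see that a vector lying in both ends of a path lies in all its members,
and that an operator preserving both ends preserves all its members.

Fix one self-dual $R$-module $\Lambda^0$.
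For any other one $\Lambda$, let $\Lambda^-$ be its predecessor on the path from $\Lambda^0$; it is again an $R$-module.
By the hypothesis, $\mathcal{C}$ is, up to measure zero,
the set of isotropic vectors in the union of $\Lambda^0$ and the sets $\Lambda\smallsetminus\Lambda^-$.
No isotropic vector lies in two of these sets.
In fact, the path between distinct $\Lambda$ and $\Lambda'$ contains the predecessor of one of them,
unless $p=2$ and $\Lambda$, $\Lambda'$, $\Lambda^-$ are the three edges at a vertex.
In that case we use the fact that a nilpotent element of $M_2(\F_2)$ preserving two lines is zero, and so preserves the third.

For $n=0,1$ the isotropic vectors in $\Lambda_0\cap\Lambda_{-n}$ have measure $|2|^{-1}I(n+\ord2)$.
By \eqref{eq:I} this is $(p+1/|2|)/p$ for $n=0$ and $(1+1/|2|)/p$ for $n=1$.
Hence $p\,\nu(\lambda)=p+1/|2|+(p-1)(E_f(\lambda)-1)$.
\end{proof}

\subsection{The anisotropic case}
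\begin{lem}\label{lem:ANISO}
Suppose that $\eps(\lambda)=-1$. If $p$ is odd, there is no self-dual lattice.
If $p=2$, there is exactly one, namely $\{v\mid\phi_\lambda(v)\in\Z_2\}$,
and it is preserved by every self-adjoint operator $T$ with $T^n\to0$.
\end{lem}
\begin{proof}
For odd $p$ a unimodular ternary form is isotropic.
For $p=2$ the form $\phi_\lambda$ is a sum of three squares in suitable coordinates.
A sum of three squares, not all even, is not divisible by $4$.
Thus $\|v\|^2\leq2|\phi_\lambda(v)|$ for the maximum norm.
It follows that $\Z_2^3$ is the set of all $v$ with $\phi_\lambda(v)\in\Z_2$, and so is the only self-dual lattice.
For self-adjoint $T$ we have
\[ \|Tv\|^2\leq2|\phi_\lambda(Tv)|=2|\Tr(\lambda v\,T^2v)|\leq2\|T^2\|\,\|v\|^2 . \]
So $\|T\|\geq2$ would imply $\|T^{2^i}\|\geq2$ for all $i$. Hence $\|T\|\leq1$ if $T^n\to0$.
\end{proof}

\subsection{Number of self-dual modules}
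Assume $p\mid\Delta$. There are two cases.
\begin{itemize}
\item[(a)] The reduction of $f$ is zero or has a triple root. Then $R$ is a local ring with residue field $\F_p$.
\item[(b)] The reduction of $f$ has a simple root and a double root. After a change of basis,
\[ f=u_2(u_1^2+cu_1u_2+du_2^2),\qquad p\mid c,\ p\mid d. \]
Then $k=\Q_p\times k_2$ with a quadratic algebra $k_2$, the element $\omega$ is the idempotent $(1,0)$,
and $\theta\in k_2$ satisfies $\theta^n\to0$.
We write $\lambda=(\lambda',\lambda'')$ and $\alpha=(\alpha',\alpha'')$.
\end{itemize}

\begin{prop}\label{prop:E}
In case {\rm(b)} with $\ord\lambda'$ odd, we have $E_f(\lambda)=0$ and $p\,\nu(\lambda)=1+\eps(\lambda)$.
In all other cases with $p\mid\Delta$,
\[ (p-1)E_f(\lambda)=p\,\nu(\lambda)-1-\eps(\lambda)/|2| . \]
\end{prop}
\begin{proof}
We begin with the second assertion.
Let $\eps(\lambda)=-1$. By Lemma \ref{lem:ANISO} we only have to show that $R$ preserves the self-dual lattice when $p=2$.
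The lemma gives this in case (a), and it gives it for $\theta$ in case (b).
In case (b), $\omega$ is the orthogonal projection onto a line that contains a vector on which $\phi_\lambda$ is a unit.
That vector lies in the lattice, so $\omega$ preserves the lattice too.

Let $\eps(\lambda)=1$. We check the hypothesis of Lemma \ref{lem:TREE}.
Given an invertible $v\in\mathcal{C}$, we may divide it by a power of $p$ and assume
$\lambda v^2=p^i\lambda_u$ with $u$ primitive and $i\in\{0,1\}$.
Replacing $\lambda$ by $\lambda v^2$, we may assume $v=1$.

If $i=0$, or if we are in case (a), we change the basis so that $u=(1,0)$.
Since $\Delta N(\lambda)=p^{3i}a$ is a square, $\ord a+i=2s$ for some $s$ with $0\leq s\leq\ord a$.
If $i=1$, then $p\mid a$, and (a) forces $p\mid b$ and $p\mid c$.
By \eqref{eq:TABLE} and \eqref{eq:GRAM},
\[ [1,\ p^{-s}\omega,\ p^{-i}\theta] \]
is a self-dual $R$-module containing $1$.

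If $i=1$ in case (b), we keep the basis given there.
Then $\lambda'=-pu_2$ has even order $2s>0$, so $u_1$ is a unit.
The lattice $[p^{-s}\omega,\ 1-\omega,\ \theta/p]$ is an $R$-module containing $1$.
It is self-dual, because the last two vectors are orthogonal to the first and have Gram matrix
\[ \begin{pmatrix}pu_2&u_1\\ u_1&-(cu_1+du_2)/p\end{pmatrix}. \]

It remains to treat case (b) with $\ord\lambda'$ odd. We may take $\ord\lambda'=1$.
A self-dual $R$-module would split off a self-dual lattice in the first factor, so $E_f(\lambda)=0$.
If $\eps(\lambda)=-1$, there is nothing more to prove.
If $\eps(\lambda)=1$, Witt cancellation gives coordinates $v_1$ on $\Q_p$ and $v_2,v_3$ on $k_2$ with
\[ \phi_\lambda=\lambda'v_1^2-\lambda'v_2^2-v_3^2 . \]
The self-adjoint operator $\theta$ on $k_2$ has a matrix
$\left(\begin{smallmatrix}t_1&t_2\\ \lambda't_2&t_3\end{smallmatrix}\right)$ with
\[ t_1+t_3=-c\in2\Z_p,\qquad (t_1-t_3)^2+4\lambda't_2^2=c^2-4d\in4\Z_p . \]
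The orders of the two terms in the second equation have different parities, so $t_1,t_2,t_3\in\Z_p$.
On the cone, the condition $\Tr(\lambda\omega v^2)\in\Z_p$ means $v_1\in\Z_p$.
It implies $v_2,v_3\in\Z_p$, and hence $\Tr(\lambda\theta v^2)\in\Z_p$.
So $\mathcal{C}$ is the part of the cone where $v_1\in\Z_p$.
Take $X=v_1+v_2$, $Y=v_3$, $Z=\lambda'(v_1-v_2)/2$.
Then $v_1=X(1+t^2/\lambda')/2$ on the cone, and $\nu(\lambda)=I(1)=2/p$.
\end{proof}

\section{The local identity}
\begin{thm}\label{thm:FOURIER}
For every prime $p$ and every integral binary cubic form $f$ over $\Q_p$ of nonzero discriminant,
\[ \FT(G_f-p^2G_{f/p^2})=E_f,\qquad\text{and hence}\qquad \FT G_f=\sum_{j\geq0}p^{2j}E_{f/p^{2j}} . \]
\end{thm}

\subsection{The case $p\nmid\Delta$}
Here $R$ is the maximal order and is self-dual for the trace.
So $E_f$ is the characteristic function of the image of $R^\times$ in $H$, a subgroup of index $\kappa$.
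Its annihilator is the group $H^{\mathrm{un}}$ of those $\alpha$ for which $k(\sqrt{\alpha})/k$ is unramified,
and this group has order $\kappa$.

We claim that $G_f$ is the characteristic function of $H^{\mathrm{un}}$.
An element of $H^{\mathrm{un}}$ is represented by a unit $\alpha\in1+4R$.
Then $\alpha v^2\in R+\Q_p$ for $v\in[1/2,\omega,\theta]$, so this lattice is integral of level zero.
Conversely let $J$ be integral of level zero for some $\alpha$.
As $\Delta$ is a unit, the two conics meet modulo $p$ in four distinct points in general position (cf.\ \cite{WY}).
These points lift to the four zeros of $x^\alpha$ over an unramified extension of $\Q_p$.
As in Lemma \ref{lem:ORBITS}, $\alpha$ becomes a square over that extension, so $\alpha\in H^{\mathrm{un}}$.
Over the same extension, $J$ is spanned by four vectors with sum zero, one on each of the four lines of zeros.
This determines $J$ up to a scalar, and the level fixes the scalar. The claim follows.

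Finally, $\eps(\alpha)=\eps(1)$ on $H^{\mathrm{un}}$.
For odd $p$ both forms are isotropic.
For $p=2$ they are congruent modulo $4$ on $R$,
and by the proof of Lemma \ref{lem:ANISO} a unimodular ternary form is anisotropic
exactly when it has no primitive zero modulo $4$.
By \eqref{eq:QUAD}, $\FT G_f$ is the characteristic function of the annihilator of $H^{\mathrm{un}}$, which is $E_f$.

\subsection{The case $p\mid\Delta$}
By Lemmas \ref{lem:CONST} and \ref{lem:NU},
\begin{equation}\label{eq:MAIN}
\FT(pW-1-\rho)=p\,\nu-\eps/|2|-1 .
\end{equation}
If $\chi(\alpha)=1$, then $p=2$, and by Lemmas \ref{lem:TYPES} and \ref{lem:EXCEPTIONAL}
the reduction of $f$ is nonzero and has at least two distinct roots.
So $\chi=0$ if $p$ is odd or if we are in case (a).
In these cases the theorem follows from \eqref{eq:MAIN} and Propositions \ref{prop:G} and \ref{prop:E}.

Now let $p=2$ in case (b). Then $G_{f/4}=0$.
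Put $\beta=(1,5)\in R^\times$.
Since $N(\alpha'')$ and $\alpha'$ agree modulo squares, $\langle\alpha,\beta\rangle=(-1)^{\ord\alpha'}$.
Replacing $\lambda$ by $\beta\lambda$ multiplies the binary part of $\phi_\lambda$, whose determinant is $\lambda'$, by $5$.
This changes the Hasse invariant by the Hilbert symbol $(5,-\lambda')$, so
$\eps(\beta\lambda)=(-1)^{\ord\lambda'}\eps(\lambda)$. Put
\[ \chi^*(\alpha)=\tfrac12(1-\langle\alpha,\beta\rangle),\qquad G^*=2W-1-\rho+\tfrac12\chi^* . \]
By \eqref{eq:SHIFT} and Lemma \ref{lem:CONST}, $\FT\chi^*(\lambda)=\eps(\lambda)-\eps(\beta\lambda)$.
Hence \eqref{eq:MAIN} and Proposition \ref{prop:E} give $\FT G^*=E_f$.
By Proposition \ref{prop:G}, $G_f=G^*+\frac12(\chi-\chi^*)$. It remains to prove $\chi=\chi^*$.

Since $\beta$ is a unit of $R$ with square norm, $E_f(\beta\lambda)=E_f(\lambda)$.
By \eqref{eq:SHIFT} and the injectivity of $\FT$, the function $G^*$ vanishes where $\chi^*=1$.
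As $G_f$ takes integer values, $\chi=1$ there.

Conversely suppose $\chi(\alpha)=1$, and write $x$ as in (III).
Since $f\equiv u_1^2u_2$ and $l_1l_2+l_3^2$ has distinct roots modulo $2$, we have $l\equiv u_1$.
One of $l_1,l_2$ is odd at $u=(1,0)$.
So one of the principal minors $2l_il-4w_i^2$ of the Gram matrix of $x_1$ has order one.
On the other hand $x_1=\phi_{\alpha\eta_2}$.
By \eqref{eq:GRAM}, $\phi_{\eta_2}$ has radical $\Q_p\omega$ and has determinant $-1$ on $k_2$.
Hence $x_1$ has rank two, and every nonzero principal minor of degree two equals $-N(\alpha'')$ modulo squares.
Therefore $\ord\alpha'$ is odd and $\chi^*(\alpha)=1$.
This completes the proof of Theorem \ref{thm:FOURIER}.
\qed

\section{Proof of Theorems \ref{thm:ZETA} and \ref{thm:CLASS}}
Let $f$ be a binary cubic form over $\Z$ with $\Delta\neq0$.
A subscript $v$ or $p$ indicates a local object.
A lattice in $k$ is determined by its completions.
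By Lemma \ref{lem:ORBITS}, the orbits counted by $h_i(f)$ that belong to $\alpha\in H_\Q$
are the orbits of $\mu_2(k)/\{\pm1\}$ on the lattices that are integral of level zero at every prime,
and the stabilizers correspond. Hence
\begin{equation}\label{eq:H}
h_i(f)=\frac{1}{\kappa_\Q}\sum_{\alpha\in H_\Q,\ x^\alpha\in V_i}\ \prod_pG_{f,p}(\alpha).
\end{equation}
An embedding of $R(f)$ into $\mathcal{J}_i$ makes $\Q^3$ a free $k$-module of rank one,
on which the form $S_i$ becomes $\Tr(\lambda vw)$ and $\Z^3$ becomes a self-dual $R(f)$-module.
Conversely, a unimodular lattice of rank three and determinant one is isometric to $S_0$ or $S_1$
according as it is definite or indefinite. In the same way as above,
\begin{equation}\label{eq:R}
r_i(f)=\frac{1}{\kappa_\Q}\sum_{\lambda\in H_\Q,\ \eps_\infty(\lambda)=(-1)^{i+1}}\ \prod_pE_{f,p}(\lambda).
\end{equation}

We have $H_K=H^1(K,M)$, where $M$ is the kernel of the norm $\operatorname{Res}_{k/\Q}\mu_2\to\mu_2$.
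This Galois module is its own Tate dual, $|H^0(K,M)|=\kappa_K$, and the local Tate pairing is $\langle\ ,\ \rangle$.
We use the following Poisson summation formula (cf.\ \cite{OD1}).
Let $\Phi_v$ be a function on $H_{\Q_v}$ for each place $v$,
equal to the characteristic function of $H^{\mathrm{un}}$ for almost all $v$. Then
\[ \sum_{\alpha\in H_\Q}\prod_v\Phi_v(\alpha)
=\sum_{\lambda\in H_\Q}\prod_v\frac{1}{\kappa_v}\sum_{\alpha\in H_{\Q_v}}\langle\alpha,\lambda\rangle_v\Phi_v(\alpha), \]
and both sums are finite.
Indeed, by the Poitou--Tate sequence \cite[(8.6.10)]{NSW},
the image of $H_\Q$ in the restricted product of the local groups is discrete and is its own annihilator.
This gives the formula up to a constant, and the constant is $1$ by the formula of Greenberg and Wiles \cite[(8.7.9)]{NSW}.

Let $w$ be a function on $H_\R$.
We take $\Phi_p=\eps_p(1)\eps_pG_{f,p}$ and $\Phi_\infty=\eps_\infty(1)\eps_\infty w$, which is allowed by \S5.1.
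By Hilbert reciprocity $\prod_v\eps_v=1$ on $H_\Q$. So Theorem \ref{thm:FOURIER} gives
\begin{equation}\label{eq:GLOBAL}
\sum_{\alpha\in H_\Q}w(\alpha)\prod_pG_{f,p}(\alpha)
=\sum_{m^2\mid f}m^2\sum_{\lambda\in H_\Q}\FT w(\lambda)\prod_pE_{f/m^2,p}(\lambda).
\end{equation}
Write $\tilde{r}_i=\sum_{m^2\mid f}m^2r_i(f/m^2)$.

If $\Delta<0$, then $H_\R$ is trivial, $\kappa_\R=2$ and $\eps_\infty=1$.
For $w=1$ we have $\FT w=1/2$, and \eqref{eq:H}--\eqref{eq:GLOBAL} give $2h_2(f)=\tilde{r}_1$.

If $\Delta>0$, then $H_\R$ has order four and $\kappa_\R=4$.
The function $\eps_\infty$ is $-1$ on the identity and $1$ on the other three classes.
By Lemma \ref{lem:ORBITS}, $x^\alpha\in V_1$ if $\alpha=1$ in $H_\R$, and $x^\alpha\in V_3$ otherwise.
For $w=-\eps_\infty$ we have $\FT w=\delta_1$ by \eqref{eq:SHIFT}, so $h_1(f)-h_3(f)=\tilde{r}_0$.
For $w=\delta_1$ we have $\FT w=1/4$, so $4h_1(f)=\tilde{r}_0+\tilde{r}_1$.
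Subtracting gives $3h_1(f)+h_3(f)=\tilde{r}_1$. This proves Theorem \ref{thm:CLASS}.

Finally let $f$ run over the $\GL_2(\Z)$-classes of discriminant $n$.
The stabilizer of $f$ is isomorphic to $\Aut R(f)$, so $a_i(n)=\sum_fh_i(f)/|\Aut R(f)|$.
A cubic subring is an embedding taken up to automorphisms of its source,
so the coefficients of $Z_0$ and $Z_\pm$ are the sums $\sum_fr_i(f)/|\Aut R(f)|$.
The ring $R(m^2f)=\Z+m^2R(f)$ has the same automorphisms as $R(f)$, and its discriminant is $m^8\Disc(f)$.
Summing Theorem \ref{thm:CLASS} over $f$ therefore produces the factor $\sum_mm^{2-8s}=\zeta(8s-2)$.
This proves Theorem \ref{thm:ZETA}.
\qed

\begin{cor}\label{cor:INEQ}
If $\Disc(f)>0$, then $h_1(f)\geq h_3(f)$,
with equality if and only if $R(f)$ is not isomorphic to a ring of symmetric integer matrices of degree three.
In particular $a_1(n)\geq a_3(n)$ for every $n>0$.
\end{cor}
\begin{proof}
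An embedding of $R(f/m^2)$ restricts to one of $R(f)$. So $\tilde{r}_0=0$ if and only if $r_0(f)=0$.
\end{proof}

For the maximal order of a totally real cubic field,
$h_1(f)$ and $h_1(f)+h_3(f)$ are the orders of the $2$-torsion subgroups of the class group and of the narrow class group \cite{N17}.
In that case the inequality is the theorem of Armitage and Fr\"ohlich \cite{AF}.
For monogenic rings it is in \cite[\S1.2]{OD2}.

\begin{cor}\label{cor:CONT}
The series $Z_0$, $Z_+$, $Z_-$ continue meromorphically to the whole plane.
The vector $\zeta(8s-2)(Z_0,Z_+,Z_-)$ satisfies a functional equation relating its values at $s$ and $1-s$, and
\begin{align*}
2\xi_1(\hat{L},s)&=\zeta(8s-2)\bigl(Z_+(s)-Z_0(s)\bigr),\\
\xi_2(\hat{L},s)&=\zeta(8s-2)\,Z_-(s),\\
2\xi_3(\hat{L},s)&=\zeta(8s-2)\bigl(Z_+(s)+3Z_0(s)\bigr).
\end{align*}
\end{cor}
\begin{proof}
The three formulas follow from Theorem \ref{thm:ZETA}
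and O'Dorney's theorem on the combinations \eqref{eq:THREE} \cite[Theorem 1.1]{OD2}.
The $\xi_i$ converge in a half plane \cite{YU}.
By \cite{SS} they are meromorphic, and the $\xi_i(L,1-s)$ are linear combinations of the $\xi_j(\hat{L},s)$
whose coefficients are built from gamma and exponential functions; see \cite[\S1]{N17} for their shape.
\end{proof}

\begin{ex}
We check the first identity of Theorem \ref{thm:ZETA} at $n=16$.
The quartic rings of this discriminant are the $13$ subrings of index four in $\Z^4$ and the ring $\Z[i]\times\Z[i]$.
Each has a unique resolvent. Thus $a_1(16)=13/24$ and $a_3(16)=1/8$,
and the theorem predicts ten cubic subrings of $\mathcal{J}_0$ of discriminant $16$.

Such a subring is diagonalized by three orthogonal rational lines,
and the projections onto these lines have denominators dividing four.
The lines are therefore spanned by integer vectors of square length $1$ or $2$.
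For the coordinate axes we obtain the four subrings of index four in the ring of diagonal matrices.
For each of the three frames such as $(1,1,0)$, $(1,-1,0)$, $(0,0,1)$,
the integer matrices that it diagonalizes form a ring $\Z\times\Z[t]/(t^2-1)$ of discriminant four,
which has two subrings of index two.
The total is $4+3\cdot2=10$.
\end{ex}

\end{document}
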